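\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\pa}[1]{\langle #1,\alpha_i^\vee\rangle}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Unitary representations and extremal weight crystals]
{Unitary representations of quantum groups of infinite rank and extremal weight crystals}
\author{Claude}
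\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<q<1$, we classify the admissible unitary representations of the quantum groups of types $\mathfrak b_\infty$, $\mathfrak c_\infty$ and $\mathfrak d_\infty$. They are completely reducible, and the irreducible ones are the Hilbert space completions of extremal weight modules together with one further explicit family. They correspond bijectively to the connected admissible crystals, and the bijection preserves all tensor product multiplicities. In particular, the noncommutative Grothendieck ring of extremal weight crystals is the Grothendieck ring of a semisimple category of representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kashiwara \cite{Kas94} attached to every integral weight $\la$ of a symmetrizable Kac--Moody algebra an extremal weight module $V(\la)$ and a crystal $B(\la)$. For the affine Lie algebras $\g_\infty$ of infinite rank, tensor products of these crystals at nonnegative levels are well understood. They were decomposed by Kwon \cite{K09,K11} in type $A$, and by Lecouvey \cite{Le} and Naito--Sagaki \cite{NS} in types $\mathfrak b_\infty,\mathfrak c_\infty,\mathfrak d_\infty$. For the latter types and weights with integer coordinates, Heo \cite{Heo} described the resulting Grothendieck ring $\mathcal K$.

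This ring is not commutative. In type $\mathfrak c_\infty$, for instance, $B(\varpi_1)\ot B(\La_0)$ is connected, while
\[
B(\La_0)\ot B(\varpi_1)\ \cong\ \big(B(\varpi_1)\ot B(\La_0)\big)\sqcup B(\La_1).
\]
Tensor products of the modules $V(\la)$ are in general not semisimple, and the crystals do not give their composition factors. Kwon and Lee \cite{KL} studied this discrepancy in type $\mathfrak a_{+\infty}$ through socle filtrations and crystal valuations. It raises the question of which representation theory these crystals describe.

We show that they describe unitary representations. Let $\g_\infty$ be $\mathfrak b_\infty$, $\mathfrak c_\infty$ or $\mathfrak d_\infty$, and fix a real number $0<q<1$. Call a unitary representation of $U_q(\g_\infty)$ on a Hilbert space \emph{admissible} if the vectors killed by almost all Chevalley generators are dense. The completion $H(\la)$ of $V(\la)$ is an example. Our main result (Theorem \ref{thm:main}) has three parts.
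\begin{enumerate}
\item Every admissible representation is a Hilbert direct sum of irreducible ones. The irreducible ones are, without repetition,
\[
H(\la)\quad(\la\in P/W),\qquad
H(-\La)\ot H(\la)\quad(0\neq\La\in P^+,\ \la\in P/W,\ \lv\la>0).
\]
\item The same list, with $B$ in place of $H$, classifies the connected crystals satisfying the analogous admissibility condition.
\item Tensor products of the representations and of the crystals decompose with the same multiplicities, at all levels.
\end{enumerate}

Admissibility is the quantum version of Olshanski's condition \cite{Ol} for the pairs $(Sp(\infty),U(\infty))$ and $(SO(2\infty),U(\infty))$. Olshanski constructed large families of irreducible admissible representations of such pairs and conjectured that they are exhaustive. Already the spherical ones depend on infinitely many continuous parameters \cite{OO}. Part (1) solves the quantum classification problem, and shows that no continuous parameter survives. Unitary representations of inductive limits of compact quantum groups were set up by Sato \cite{Sa1}. The earlier classification results in that setting known to us concern quantized characters \cite{Go,CG,Sa2}.

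The proofs rest on estimates that are uniform in the rank. Their source is that a normalized quantum dimension stays bounded as the rank grows (Lemma \ref{lem:D}), which fails at $q=1$. Comparing the braiding with the partial quantum trace, we show that $H(\La)\ot H(-\La')$ is a sum of completed extremal weight modules. A second such comparison shows that an admissible representation is a sum of representations with bounded weights. Each of these is then built from tensor products of the $H(\la)$ by a compactness argument.

Types $\mathfrak a_{+\infty}$ and $\mathfrak a_\infty$ are not treated here. Also, (3) is a statement about multiplicities, and we do not claim a monoidal equivalence with a category of crystals.

Section \ref{sec:prelim} fixes notation and collects the finite rank facts we need. Section \ref{sec:H} introduces $H(\la)$, and Section \ref{sec:tensor} compares tensor products of these representations with those of crystals. Section \ref{sec:class} carries out the classification. Section \ref{sec:ring} states the main theorem and applies it to $\mathcal K$.

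\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and crystals}
We use the coordinates of \cite{Heo}. The index set is $I=\mathbb Z_+$, and $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\geq1$. The root $\alpha_0$ is $-\epsilon_1$, $-2\epsilon_1$, $-\epsilon_1-\epsilon_2$ in types $\mathfrak b,\mathfrak c,\mathfrak d$, respectively. The lattice $P=\bigoplus_i\mathbb Z\La_i$ consists of the eventually constant sequences $\gamma=(\gamma_j)_{j\geq1}$ with all entries in $\mathbb Z$ or, in types $\mathfrak b,\mathfrak d$, all in $\frac12+\mathbb Z$. The Weyl group $W$ acts by finite signed permutations, with an even number of sign changes in type $\mathfrak d$.

The level is $\lv\gamma=-\lim_j\gamma_j$. This is the normalization of \cite{NS}; in types $\mathfrak b,\mathfrak d$ it is half of that in \cite{Heo}. A weight of level zero is conjugate to $\varpi_\mu=\sum_j\mu_j\epsilon_j$ for a unique partition $\mu$, and we write $\varpi_1=\epsilon_1$. A dominant weight of the smallest positive level is called \emph{basic}. The basic weights are $\La_0$ in type $\mathfrak b$, all $\La_i$ in type $\mathfrak c$, and $\La_0,\La_1$ in type $\mathfrak d$. Put
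\[
s(\gamma)=\sum_j\big(\gamma_j^2-(\lv\gamma)^2\big),\qquad
\deg\gamma=\sum_j\max\{|\gamma_j|-|\lv\gamma|,\,0\}.
\]
These integers are $W$-invariant, and $s(\gamma)\leq(\deg\gamma)^2+2|\lv\gamma|\deg\gamma$.

For $N\geq4$, let $\g_N$ be the subalgebra with nodes $0,\dots,N-1$. When working with $\g_N$, we write $(\gamma,\delta)=\sum_{j\leq N}\gamma_j\delta_j$ and let $\rho$ be its Weyl vector. The number $(\rho,-\epsilon_j)$ lies between $j-1$ and $j$ and does not depend on $N\geq j$. Note that
\begin{equation}\label{eq:s}
s(\gamma)-s(\delta)=(\gamma,\gamma)-(\delta,\delta)\quad\text{if $\gamma_j=\delta_j$ for all $j>N$.}
\end{equation}

Our convention for crystals is that $\tf_i$ acts on the first factor of $b\ot b'$ exactly when $\varphi_i(b)>\varepsilon_i(b')$. The dual crystal satisfies $(B\ot B')^\vee\cong B'^\vee\ot B^\vee$ and $B(\la)^\vee\cong B(-\la)$.

\begin{df}
A $\g_\infty$-crystal is \emph{admissible} if, for every $N$, it is a disjoint union of crystals of finite-dimensional irreducible $U_q(\g_N)$-modules, and each of its elements is killed by $\te_i$ and $\tf_i$ for almost all $i$.
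\end{df}

The crystals $B(\la)$ and their tensor products are admissible. We use the following results of \cite{Le} and \cite[Sections 3 and 4]{NS}; see also \cite[Section 3]{Heo}.

\begin{prop}\label{prop:NS}\hfill
\begin{enumerate}
\item $B(\la)$ depends only on $W\la$. It is the increasing union of the $\g_N$-components $B_N(\la)$ of its generator $b_\la$, and $B_N(\la)$ is the crystal of the irreducible module with extremal weight $\la$.
\item For a partition $\mu$ and $\La\in P^+$, we have $B(\varpi_\mu)\ot B(\La)\cong B(\la)$ for some $\la$ with $\lv\la=\lv\La$ and $\deg\la=|\mu|$. Every $\la$ of nonnegative level arises in this way.
\item $B(\varpi_\mu)\ot B(\varpi_\nu)\cong\bigsqcup_\kappa B(\varpi_\kappa)^{\sqcup c^\kappa_{\mu\nu}}$, where $c^\kappa_{\mu\nu}$ is the Littlewood--Richardson coefficient.
\end{enumerate}
\end{prop}

By convexity, every weight $\gamma$ of $B(\la)$ satisfies
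\begin{equation}\label{eq:convex}
\deg\gamma\leq\deg\la,\qquad s(\gamma)\leq s(\la).
\end{equation}
The second inequality is an equality only for $\gamma\in W\la$, and these weights have multiplicity one.

\subsection{Quantum groups of finite rank}
Fix $0<q<1$. Let $U=U_q(\g_\infty)$ be the complex Hopf $*$-algebra with generators $e_i,f_i,k_i^{\pm1}$, where $k_i$ acts on weight $\gamma$ by $q^{(\alpha_i,\gamma)/2}$. We have $e_i^*=f_i$, $k_i^*=k_i$, and
\[
\Delta(e_i)=e_i\ot k_i^{-1}+k_i\ot e_i,\qquad
\Delta(f_i)=f_i\ot k_i^{-1}+k_i\ot f_i .
\]
For $4\leq n<N$, let $U_N$, $K_n$ and $K_{n,N}$ be the subalgebras with nodes $i<N$, $i\geq n$ and $n\leq i<N$, respectively. The last two are of type $A$.

In this subsection the algebra is $U_N$ or $K_{n,N}$, and $L(\nu)$ denotes its irreducible unitary module of type $1$ with highest weight $\nu$. We write $\Pi_\nu$ for the projection onto an $L(\nu)$-isotypic component. Put $c(\nu)=(\nu,\nu+2\rho)$ and
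\[
d(\nu)=\Tr_{L(\nu)}q^{\pm2(\rho,\wt)},\qquad
D(\nu)=q^{2(\rho,\nu)}d(\nu)=\prod_{\alpha>0}\frac{1-q^{2(\nu+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}.
\]
Thus $1\leq D(\nu)\leq D(\nu+\nu')$ for dominant $\nu,\nu'$.

The \emph{width} of a $U_N$-module $L(\nu)$ is $\wid\nu=\max_{j\leq N}|\nu_j|$. It bounds the coordinates of all weights of $L(\nu)$. If $\wid\nu\leq w$, then $\sum_i\pa{\nu}\leq2w$, and the same bound holds for the highest weights of the $K_{n,N}$-constituents.

\begin{lem}\label{lem:D}
If $\sum_i\pa{\nu}\leq2w$, then $D(\nu)\leq C_w:=\prod_{h\geq1}(1-q^h)^{-6wh}<\infty$.
\end{lem}

\begin{proof}
Only roots with $(\nu,\alpha)\neq0$ contribute to the product. At most $3h$ positive roots of height $h$ involve a given simple root, and they satisfy $2(\rho,\alpha)\geq h$.
\end{proof}

We recall two standard facts; see \cite[Chapter 2]{NT}. First, the invariants of $L(\nu)\ot L(\nu)^*$ are spanned by
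\begin{equation}\label{eq:coev}
\xi=\sum_a q^{(\rho,\,\nu-\wt x_a)}\,x_a\ot\bar x_a,\qquad \|\xi\|^2=D(\nu).
\end{equation}
Here $(x_a)$ is any orthonormal weight basis of $L(\nu)$, and $(\bar x_a)$ is an orthonormal weight basis of the unitary dual module.

Second, there is a braiding $\check R:Y\ot Z\to Z\ot Y$ of the form
\begin{equation}\label{eq:R}
\check R=\mathrm{flip}\circ q^{-(\wt,\wt)}\circ\sum_{\beta\geq0}\Theta_\beta .
\end{equation}
Here $\Theta_0=1$, and $\Theta_\beta$ raises the weight of the first factor by $\beta$ and lowers that of the second by $\beta$. The element $\Theta_\beta$ is the same for all $N$ such that $\beta$ lies in the root lattice of $\g_N$. For $x\in L(\mu)\ot L(\kappa)$ we have
\begin{equation}\label{eq:Rnorm}
\|\check R\,\Pi_\nu x\|^2=q^{c(\mu)+c(\kappa)-c(\nu)}\|\Pi_\nu x\|^2 .
\end{equation}

\begin{lem}\label{lem:trace}
Let $m_\nu$ be the multiplicity of $L(\nu)$ in $L(\mu)\ot L(\kappa)$. For a unit vector $y\in L(\mu)$ and an orthonormal weight basis $(x_a)$ of $L(\kappa)$,
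\begin{equation}\label{eq:trace}
\sum_a q^{-2(\rho,\wt x_a)}\|\Pi_\nu(y\ot x_a)\|^2=m_\nu\,\frac{d(\nu)}{d(\mu)}.
\end{equation}
In particular, every unit weight vector $x\in L(\kappa)$ satisfies
\begin{equation}\label{eq:bound}
\|\Pi_\nu(y\ot x)\|^2\leq m_\nu D(\nu)\,q^{2(\rho,\,\mu+\wt x-\nu)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ be the vector \eqref{eq:coev} for $L(\kappa)$. The operator $(1\ot\xi)^*(\Pi_\nu\ot1)(1\ot\xi)$ on $L(\mu)$ is an intertwiner, hence a scalar. So the left side of \eqref{eq:trace} does not depend on $y$. Multiplying it by $q^{-2(\rho,\wt y)}$ and summing over an orthonormal weight basis of $L(\mu)$ gives $m_\nu d(\nu)$.
\end{proof}

\subsection{Admissible representations}
Let $\mathcal M_N$ be the $\ell^\infty$-direct sum of the algebras $\operatorname{End}L(\nu)$ over the irreducible $U_N$-modules. Restriction embeds $\mathcal M_N$ in $\mathcal M_{N+1}$. A \emph{unitary representation} of $U$ is a unital $*$-representation of $\bigcup_N\mathcal M_N$ on a Hilbert space $X$ which is normal on each $\mathcal M_N$ (cf.\ \cite{Sa1}). Equivalently, $X$ is a Hilbert direct sum of modules $L(\nu)$ for each $N$, compatibly with restriction. Direct sums and tensor products of representations are completed, and $\Hom$ denotes bounded intertwiners.

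\begin{df}
The \emph{admissible part} of $X$ is the closure of $\bigcup_nX^{K_n}$, where $X^{K_n}$ is the space of vectors killed by $e_i,f_i$ for all $i\geq n$. We call $X$ \emph{admissible} if it equals its admissible part.
\end{df}

The admissible part is a subrepresentation, since $U_N$ commutes with $K_{N+1}$. Each $X^{K_n}$ is a sum of weight spaces, so an admissible representation is the Hilbert sum of its weight spaces $X_\gamma$, $\gamma\in P$.

We say that $X$ has \emph{width at most $w$} if all its $U_N$-constituents do, for all $N$. It is \emph{bounded} if this holds for some $w$. In that case $U_N$ acts through a finite-dimensional quotient, hence by bounded operators.

Twisting by $e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$ gives a representation $X^\vee$, and $(X\ot Y)^\vee\cong Y^\vee\ot X^\vee$. The phrase ``by duality'' refers to this operation and its crystal counterpart.

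\section{Completed extremal weight modules}\label{sec:H}

\subsection{Representations of extremal type}
For $\la\in P$, let $V_N(\la)$ be the $P$-graded irreducible unitary $U_N$-module generated by a unit extremal vector $v_\la$ of weight $\la$. The submodule $U_Nv_\la$ of $V_{N+1}(\la)$ is $V_N(\la)$. Let $V(\la)=\bigcup_NV_N(\la)$, and let $H(\la)$ be its Hilbert space completion. It is bounded and admissible, and $H(\la)^\vee\cong H(-\la)$.

\begin{lem}\label{lem:irr}
Suppose that $X$ has irreducible $U_N$-submodules whose orthogonal projections $p_N$ converge strongly to $1$. Then $X$ is irreducible.
\end{lem}

\begin{proof}
For a self-intertwiner $A$, each $p_NAp_N$ is a multiple of $p_N$. Hence $A$ is a scalar.
\end{proof}

So $H(\la)$ is irreducible. By \eqref{eq:convex}, $H(\la)\cong H(\mu)$ if and only if $\mu\in W\la$. A representation is \emph{of extremal type} if it is a direct sum of representations $H(\la)$. This property passes to subrepresentations and to closed spans.

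\begin{lem}\label{lem:global}
Let $a_i\in\mathbb Z_+\cup\{\infty\}$ for $i\in I$. Suppose that the number $m$ of elements $b\in B(\la)$ of weight $\gamma$ with $\varepsilon_i(b)\leq a_i$ for all $i$ is finite. Then
\[
\dim\{x\in H(\la)_\gamma\mid e_i^{a_i+1}x=0\text{ whenever }a_i<\infty\}\leq m .
\]
\end{lem}

\begin{proof}
The lower global basis of $V_N(\la)$ consists of the nonzero images of the global basis of the modified quantum group \cite[Proposition 8.2.2]{Kas94}. Hence these bases are compatible as $N$ grows, and they specialize to a basis $\{G(b)\mid b\in B(\la)\}$ of $V(\la)$. We have $G(b)\in f_i^{a}V(\la)$ for $a\leq\varepsilon_i(b)$; see \cite[Section 2.4]{Kas02}. So a vector $x$ as above is orthogonal to all but $m$ specified basis vectors.
\end{proof}

\begin{lem}\label{lem:ext}
Let $X$ be bounded and admissible.
\begin{enumerate}
\item If $s$ is bounded above on the weights of $X$, then $X$ is of extremal type. Likewise, an admissible crystal on which $s$ is bounded above is a disjoint union of crystals $B(\la)$.
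\item Suppose that $X$ is generated by a vector $u$ of weight $\gamma$. If
\begin{equation}\label{eq:tail}
\sum_{(\nu,\nu)-(\gamma,\gamma)>t}\|\Pi_\nu u\|^2
\end{equation}
tends to $0$ as $t\to\infty$, uniformly in $N$, then $X$ is of extremal type.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a weight $\la$ with $s(\la)$ maximal, and $0\neq v\in X_\la$. By \eqref{eq:s}, $\la$ is an extremal weight of every constituent of $U_Nv$. Hence $U_Nv\cong V_N(\la)$, and $v$ generates $H(\la)$. Now apply Zorn's lemma. For a crystal, choose an element maximizing $s$ in each component.

(2) Let $Y_t$ be the subrepresentation generated by the weight spaces with $s>s(\gamma)+t$, and let $Y_{t,N}$ be the closed $U_N$-submodule they generate. The spaces $Y_{t,N}$ increase with $N$, and their union is dense in $Y_t$. By \eqref{eq:s}, the sum \eqref{eq:tail} is the squared norm of the projection of $u$ to $Y_{t,N}$. Thus $u$ is orthogonal to $\bigcap_tY_t$, which is therefore zero. Each $Y_t^\perp$ is of extremal type by (1).
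\end{proof}

\subsection{Invariant vectors}
The next lemma gives a duality on one side only. The analogous vector in affine type is the vacuum of \cite{DFJMN}.

\begin{lem}\label{lem:dual}
For $\La\in P^+$, there is a nonzero invariant vector in $H(\La)\ot H(-\La)$. For bounded $Y$ and $Z$, it induces injections
\begin{align*}
\Hom(H(-\La)\ot Y,Z)&\hookrightarrow\Hom(Y,H(\La)\ot Z),\\
\Hom(Y\ot H(\La),Z)&\hookrightarrow\Hom(Y,Z\ot H(-\La)).
\end{align*}
The same holds for the completed highest and lowest weight $K_n$-modules $H_K(\pm\kappa)$, where $\kappa\in P$ is dominant for $K_n$.
\end{lem}

\begin{proof}
The vectors \eqref{eq:coev} in $V_N(\La)\ot V_N(-\La)$ have bounded norms by Lemma \ref{lem:D}. We may take their coefficient at $v_\La\ot v_{-\La}$ to be $1$. A weak cluster point $\xi$ is then invariant and has the same coefficient.

The maps are $A\mapsto(1\ot A)(\xi\ot1)$ and $A\mapsto(A\ot1)(1\ot\xi)$. If the first one kills $A$, pairing with $v_\La$ shows that $A$ vanishes on $v_{-\La}\ot Y$. This subspace generates $H(-\La)\ot Y$, so $A=0$. The second map is treated in the same way, and the argument applies unchanged to $K_n$.
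\end{proof}

For commuting bounded representations $\pi,\pi'$ on one Hilbert space, write $\pi\cdot\pi'$ for the representation obtained from $\Delta$.

\begin{lem}\label{lem:inv}
Let $\pi,\pi'$ be commuting representations of width at most $w$, not assumed admissible. Let $Q^+$ and $Q^-$ be the projections onto $\bigcap_{i\geq n}\ker\pi(e_i)$ and $\bigcap_{i\geq n}\ker\pi'(f_i)$.
\begin{enumerate}
\item If $\eta$ is $K_n$-invariant for $\pi\cdot\pi'$, then $\|Q^+Q^-\eta\|^2\geq\|\eta\|^2/C_w$.
\item The admissible part of $\pi\cdot\pi'$ is contained in the admissible parts of $\pi$ and of $\pi'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Decompose the space under $K_{n,N}\ot K_{n,N}$. Then $\eta$ is an orthogonal sum of multiples of vectors \eqref{eq:coev}. Lemma \ref{lem:D} gives the inequality for the projections defined by the nodes $n\leq i<N$. These decrease to $Q^\pm$ as $N\to\infty$.

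(2) On the range of $Q^+$, let $p_i$ be the spectral projection for $\pi(k_i)\neq1$. These projections commute, and $\sum_{i\geq n}p_i\leq2w$. Hence the projections $\prod_{i\geq m}(1-p_i)$ increase to $1$. Their ranges consist of $K_m$-invariant vectors, so the range of $Q^+$ lies in the admissible part of $\pi$.

That admissible part is stable under $\pi$ and $\pi'$. So the component of $\eta$ orthogonal to it is again $K_n$-invariant, and it is killed by $Q^+$. It vanishes by (1). The argument for $\pi'$ uses $Q^-$.
\end{proof}

\section{Tensor products}\label{sec:tensor}

Write $X\sim B$ if $X\cong\bigoplus_jH(\la_j)$ and $B\cong\bigsqcup_jB(\la_j)$ for one family $(\la_j)$.

\subsection{Levels of the same sign}

\begin{lem}\label{lem:pieri}
Let $\mu$ be a partition, and let $\zeta$ be $\varpi_1$ or a dominant weight. Then $H(\varpi_\mu)\ot H(\zeta)\sim B(\varpi_\mu)\ot B(\zeta)$.
\end{lem}

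\begin{proof}
For large $N$, the highest weight of $V_N(\varpi_\mu)$ is $\mu^N=-\sum_j\mu_j\epsilon_{N+1-j}$. Fix unit weight vectors $y\in V(\varpi_\mu)$ and $x\in V(\zeta)$. By \eqref{eq:bound} and Lemma \ref{lem:D}, in $V_N(\varpi_\mu)\ot V_N(\zeta)$ we have
\begin{equation}\label{eq:escape}
\|\Pi_\nu(y\ot x)\|^2\leq C\,m_\nu\,q^{2(\rho,\,\mu^N+\wt x-\nu)},
\end{equation}
with $C$ independent of $N$ and $\nu$.

Let $\zeta=\varpi_1$. The constituents are the modules $V_N(\varpi_\kappa)$, each occurring once, where $\kappa$ is obtained from $\mu$ by adding or removing a box. If a box is removed, then $(\rho,\mu^N-\nu)\geq N-|\mu|$, so \eqref{eq:escape} tends to $0$. If a box is added, the constituent for $N$ lies in the constituent with the same $\kappa$ for $N+1$. Indeed, by the branching rule $V_N(\varpi_\kappa)$ occurs in $V_{N+1}(\varpi_{\kappa'})$ only if $\kappa\subseteq\kappa'$. These constituents therefore form mutually orthogonal copies of the $V(\varpi_\kappa)$ with dense sum. This agrees with Proposition \ref{prop:NS}\,(3).

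Let $\zeta=\La$ be dominant and supported on nodes $i<n$. Consider a constituent $\nu=\mu^N+\La-\beta$ with $\beta\neq0$. Each connected component $J$ of the support of $\beta$ meets the supports of both $\mu^N$ and $\La$. To see this, restrict to the subalgebra given by the support of $\beta$. If $J$ missed one support, its nodes would act trivially on one factor, and there would be no singular vector of weight $\nu$.

Hence $2(\rho,\beta)\geq N-|\mu|-n$. Also $(\rho,\La-\wt x)$ is independent of $N$, and $\sum_\nu m_\nu\leq\dim V_N(\varpi_\mu)\leq(2N+1)^{|\mu|}$. By \eqref{eq:escape}, the projections onto the Cartan components converge strongly to $1$. So $H(\varpi_\mu)\ot H(\La)$ is irreducible by Lemma \ref{lem:irr}. It has the same weights as the crystal $B(\la)$ in Proposition \ref{prop:NS}\,(2), so it is $H(\la)$ by Lemma \ref{lem:ext}\,(1) and \eqref{eq:convex}.
\end{proof}

Weight spaces of $H(\la)$ are usually infinite-dimensional, so we need a substitute for characters. Let $h_n^+(X,\gamma)$ be the dimension of the space of vectors in $X_\gamma$ killed by all $e_i$ with $i\geq n$. Define $h_n^-(X,\gamma)$ using the $f_i$. For a crystal $B$, define $h_n^\pm(B,\gamma)$ by counting elements in the same way.

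\begin{prop}\label{prop:h}
We have $h_n^\pm(H(\la),\gamma)=h_n^\pm(B(\la),\gamma)<\infty$ for all $\la,\gamma\in P$.
\end{prop}

\begin{proof}
By duality, assume $B(\la)\cong B(\varpi_\mu)\ot B(\La)$. Put $r=|\mu|$ and
\[
X=H(\varpi_1)^{\ot r}\ot H(\La),\qquad B=B(\varpi_1)^{\ot r}\ot B(\La).
\]
By Lemma \ref{lem:pieri}, we have $X\sim B$, and $H(\la)$ occurs in $X$. We will show that
\begin{equation}\label{eq:goal}
h_n^\pm(B,\gamma)<\infty,\qquad h_n^\pm(B,\gamma)\leq h_n^\pm(X,\gamma).
\end{equation}
Lemma \ref{lem:global} and its dual give the opposite inequality for each summand. So \eqref{eq:goal} forces equality for each summand.

Consider a $K_n$-highest element of $B$. Each initial segment of its first $r$ factors has a $K_n$-dominant weight, whose coordinates therefore vanish from position $n+r$ on. This leaves finitely many choices for these factors. Since $B(\La)$ has finite weight multiplicities, $h_n^+(B,\gamma)$ is finite. Moreover, $h_n^-(B,\gamma)\leq h_m^+(B,\gamma)$ when $m\geq n$ and $\pa{\gamma}=0$ for all $i\geq m$.

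As $K_n$-modules, $H(\varpi_1)$ and $H(\pm\La)$ are direct sums of modules $H_K(\pm\kappa)$. Their crystals decompose in the same way into the corresponding crystals $B_K(\pm\kappa)$. By duality, it remains to prove the inequality in \eqref{eq:goal}, with the sign $+$, for an arbitrary tensor product of modules $H_K(\pm\kappa)$.

We use induction on the number of factors, starting from the empty product. If $b\ot b'$ is highest, then so is $b$. It is therefore enough to show that $H_K(\kappa)\ot H_K(\pm\kappa')$ contains at least as many copies of $H_K(\kappa'')$ as $B_K(\kappa)\ot B_K(\pm\kappa')$ has highest elements of weight $\kappa''$. For the sign $+$, this is the usual tensor product rule.

For the sign $-$, any finite set of such elements lies in the tensor product of the finite rank crystals for some $K_{n,N}$. Its size is thus at most the multiplicity of $L(\kappa'')$ in $L(\kappa)\ot L(\kappa')^*$. This equals the multiplicity of $L(\kappa)$ in $L(\kappa'')\ot L(\kappa')$, which for large $N$ is that of $H_K(\kappa)$ in $H_K(\kappa'')\ot H_K(\kappa')$. The second injection of Lemma \ref{lem:dual}, applied to weight-preserving maps, completes the proof.
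\end{proof}

\begin{prop}\label{prop:same}
If $\lv\la\cdot\lv\mu\geq0$, then $H(\la)\ot H(\mu)\sim B(\la)\ot B(\mu)$.
\end{prop}

\begin{proof}
By duality, assume that both levels are nonnegative. Call the two tensor products $X$ and $B$. Their weights have degree at most $\deg\la+\deg\mu$, so $s$ is bounded above on them. By Lemma \ref{lem:ext}\,(1),
\[
X\cong\bigoplus_{\nu\in P/W}H(\nu)^{\oplus a_\nu},\qquad
B\cong\bigsqcup_{\nu\in P/W}B(\nu)^{\sqcup a'_\nu}.
\]
Let $\gamma$ be a weight of $X$, and choose $n$ with $\pa{\gamma}=0$ for $i\geq n$. Then $h_n^+(X,\gamma)$ is the dimension of the $K_n$-invariants of weight $\gamma$. We claim that
\begin{equation}\label{eq:conv}
h_n^+(X,\gamma)=\sum_\kappa h_n^+(H(\la),\kappa)\,h_n^-(H(\mu),\gamma-\kappa).
\end{equation}
The inequality $\leq$ follows from Lemma \ref{lem:inv}\,(1). Conversely, orthonormal bases of the spaces counted on the right generate mutually orthogonal $K_n$-submodules $H_K(\kappa)\ot H_K(-\kappa)$ of $X$. Each contains an invariant vector of weight $\gamma$ by Lemma \ref{lem:dual}.

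The sum in \eqref{eq:conv} is finite. Indeed, if $\kappa$ contributes, then $\kappa_n\geq\kappa_{n+1}\geq\cdots$ and
\[
\sum_{j\geq n}(\kappa_j+\lv\la)\leq\deg(\gamma-\kappa)\leq\deg\mu .
\]
So $\kappa_j=-\lv\la$ for $j\geq n+\deg\mu$, and the other coordinates are bounded.

The analogue of \eqref{eq:conv} holds for $B$, because $\varepsilon_i(b\ot b')=\max\{\varepsilon_i(b),\varphi_i(b')\}$ when $\pa{\wt(b\ot b')}=0$. Proposition \ref{prop:h} now gives
\[
\sum_\nu a_\nu\,h_n^+(B(\nu),\gamma)=\sum_\nu a'_\nu\,h_n^+(B(\nu),\gamma)<\infty .
\]
The coefficient for $\nu=\gamma$ is $1$, and every other nonzero coefficient has $s(\nu)>s(\gamma)$. Descending induction on $s(\gamma)$ gives $a_\gamma=a'_\gamma$.
\end{proof}

\subsection{Levels of opposite signs}
Let $\La,\La'\in P^+$, and put $\la=\La-\La'$ and $u=v_\La\ot v_{-\La'}$. The vector $u$ generates $V_N(\La)\ot V_N(-\La')$ for every $N$. Define
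\[
m(\nu)=\#\{b\in B(\nu)\mid \wt b=\la,\ \varepsilon_i(b)\leq\pa{\La'}\text{ for all }i\}.
\]
This number is finite by Proposition \ref{prop:h}. We begin with the crystal, whose type $A$ counterpart was decomposed in \cite{K11b}.

\begin{lem}\label{lem:star}
We have $B(\La)\ot B(-\La')\cong\bigsqcup_{\nu\in P/W}B(\nu)^{\sqcup m(\nu)}$.
\end{lem}

\begin{proof}
We use the crystal $\widetilde B=\bigsqcup_\gamma B(\infty)\ot T_\gamma\ot B(-\infty)$ of the modified quantum group and its involution
\[
(b_1\ot t_\gamma\ot b_2)^*=b_1^*\ot t_{-\gamma-\wt b_1-\wt b_2}\ot b_2^*;
\]
see \cite[Theorem 3.1.1, Corollary 4.3.3]{Kas94}. We take $\widetilde B$ to be the increasing union of its versions $\widetilde B_N$ for $\g_N$, with weights in $P$.

The crystal $B(\La)\ot B(-\La')$ is the subcrystal of elements $b_1\ot t_\la\ot b_2$ with $\varepsilon_i(b_1^*)\leq\pa{\La}$ and $\varphi_i(b_2^*)\leq\pa{\La'}$ for all $i$. By the tensor product rule, this is
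\begin{equation}\label{eq:image}
\{b\in\widetilde B\mid\wt b^*=-\la,\ \varphi_i(b^*)\leq\pa{\La'}\text{ for all }i\}.
\end{equation}
By \cite[Proposition 8.2.2]{Kas94}, an element $b\in\widetilde B_N$ is $\g_N$-extremal of weight $\nu$ if and only if $b^*\in B_N(-\nu)$. Since the $B_N(-\nu)$ increase with $N$, such an element stays extremal for all larger $N$. Hence every component of \eqref{eq:image} is some $B(\nu)$.

The multiplicity of $B(\nu)$ is the number of extremal elements of weight $\nu$ in \eqref{eq:image}. Applying $*$ and using $B(-\nu)\cong B(\nu)^\vee$, we find that this number is $m(\nu)$.
\end{proof}

In the next two proofs, the terms containing $\rho$ cancel because of the identity
\begin{equation}\label{eq:cancel}
c(\nu)-c(\La)-c(\La')+2(\La,\La')+2(\rho,\La+\La'-\nu)=(\nu,\nu)-(\la,\la).
\end{equation}
Note that the highest weight of $V_N(-\La')$ has the same values of $c$ and $(\rho,\cdot)$ as $\La'$. Also, \eqref{eq:R} gives $\check Ru=q^{(\La,\La')}v_{-\La'}\ot v_\La$.

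\begin{lem}\label{lem:mixed}
The representation $H(\La)\ot H(-\La')$ is of extremal type.
\end{lem}

\begin{proof}
Let $m_\nu$ be the multiplicity of $L(\nu)$ in $V_N(\La)\ot V_N(-\La')$. By \eqref{eq:Rnorm}, \eqref{eq:bound} and \eqref{eq:cancel},
\begin{align*}
\|\Pi_\nu u\|^2&=q^{c(\nu)-c(\La)-c(\La')+2(\La,\La')}\,\|\Pi_\nu(v_{-\La'}\ot v_\La)\|^2\\
&\leq m_\nu D(\nu)\,q^{(\nu,\nu)-(\la,\la)} .
\end{align*}

Suppose first that $\La$ and $\La'$ are basic. Then $m_\nu\leq1$. In types $\mathfrak b,\mathfrak d$ this holds because spin modules are minuscule, and in type $\mathfrak c$ because a product of two fundamental modules is multiplicity-free \cite{St}. The constituents have integer coordinates and width at most $2$, so at most $2(t+1)$ of them have $(\nu,\nu)=t$. Since $\lv\la=0$, the number $(\la,\la)$ is bounded in $N$. Hence Lemmas \ref{lem:D} and \ref{lem:ext}\,(2) apply.

Every fundamental weight is basic or occurs as a highest weight in a product of two basic modules. So in general $H(\La)\subseteq F_a\ot\cdots\ot F_1$ and $H(-\La')\subseteq G_1\ot\cdots\ot G_b$, where $F_j$ and $G_j^\vee$ have basic highest weights. Put $Z_0=H(0)$ and $Z_j=F_j\ot Z_{j-1}\ot G_j$.

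Assume that $Z_{j-1}$ is of extremal type. By Proposition \ref{prop:same} and Lemma \ref{lem:pieri}, $F_j\ot Z_{j-1}$ is a sum of representations $H(\varpi_\mu)\ot F$, where $F$ has a basic highest weight. The first case applies to $F\ot G_j$, which has level zero. By Proposition \ref{prop:same}, $Z_j$ is of extremal type. After $\min\{a,b\}$ steps, the remaining factors all have levels of one sign, and Proposition \ref{prop:same} applies again.
\end{proof}

\begin{prop}\label{prop:mixed}
We have $H(\La)\ot H(-\La')\sim B(\La)\ot B(-\La')$.
\end{prop}

\begin{proof}
By duality, assume $\lv\la\geq0$. By Lemmas \ref{lem:star} and \ref{lem:mixed}, we must show that $\Hom(H(\La)\ot H(-\La'),H(\nu))$ has dimension $m(\nu)$ when $\lv\nu=\lv\la$. An intertwiner is determined by the image of $u$, which is killed by every $e_i^{\pa{\La'}+1}$. So the dimension is at most $m(\nu)$ by Lemma \ref{lem:global}.

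By Proposition \ref{prop:same} and the tensor product rule, $\Hom(H(\La),H(\La')\ot H(\nu))$ has dimension $m(\nu)$. For $\Phi$ in this space, let $x\in H(\nu)_\la$ be the coefficient of $v_{\La'}$ in $\Phi v_\La$. The map $\Phi\mapsto x$ is injective. Indeed, a component of $\Phi v_\La$ whose weight in the first factor is maximal is killed by all $e_i\ot1$. It now suffices to construct a bounded intertwiner sending $u$ to $x$.

Let $\Phi_N:V_N(\La)\to V_N(\La')\ot H(\nu)$ be the compression of $\Phi$; it is a $U_N$-intertwiner. By \eqref{eq:coev} for the module $V_N(-\La')$, there is an intertwiner
\[
\mathrm{ev}:V_N(-\La')\ot V_N(\La')\to\mathbb C,\qquad
\mathrm{ev}(\bar x_a\ot x_b)=\delta_{ab}\,q^{(\rho,\,\wt x_a-\La')},
\]
with value $1$ at $v_{-\La'}\ot v_{\La'}$. Put $S=(\mathrm{ev}\ot1)(1\ot\Phi_N)$ and
\[
\Psi_N=q^{-(\La,\La')}S\check R\ :\ V_N(\La)\ot V_N(-\La')\to H(\nu).
\]
Then $\Psi_Nu=x$, so the maps $\Psi_N$ are compatible. For an orthonormal weight basis $(y_j)$ of $V_N(\La)$, we compute
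\[
\Tr\big(S^*S\,q^{2(\rho,\wt)}\big)=q^{-2(\rho,\La')}\sum_jq^{2(\rho,\wt y_j)}\|\Phi_Ny_j\|^2
\leq q^{-2(\rho,\La+\La')}D(\La)\|\Phi\|^2 .
\]
Since $S^*S$ is a positive intertwiner, the left side is at least $d(\kappa)\|S\Pi_\kappa\|^2$ for every $\kappa$. Together with \eqref{eq:Rnorm} and \eqref{eq:cancel}, this gives
\[
\|\Psi_N\Pi_\kappa\|^2\leq D(\La)\,q^{(\la,\la)-(\kappa,\kappa)}\|\Phi\|^2 .
\]
If $\Psi_N\Pi_\kappa\neq0$, then $(\kappa,\kappa)-(\la,\la)\leq s(\nu)-s(\la)$ by \eqref{eq:s} and \eqref{eq:convex}. Distinct isotypic components have orthogonal images. By Lemma \ref{lem:D}, the norms $\|\Psi_N\|$ are therefore bounded, and the $\Psi_N$ extend to the required intertwiner.
\end{proof}

\begin{thm}\label{thm:fusion}
For $\la,\mu\in P$, we have $H(\la)\ot H(\mu)\sim B(\la)\ot B(\mu)$ unless $\lv\la<0<\lv\mu$.
\end{thm}

\begin{proof}
Only the case $\lv\la>0>\lv\mu$ remains. By Lemma \ref{lem:pieri} and its dual, the product is
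\[
H(\varpi_\kappa)\ot H(\La)\ot H(-\La')\ot H(\varpi_{\kappa'}),
\]
and the crystal factors in the same way. Apply Proposition \ref{prop:mixed} to the middle factors, and then Proposition \ref{prop:same} twice.
\end{proof}

\section{Classification of admissible representations and crystals}\label{sec:class}

\subsection{The irreducible objects}
Let $\Sigma$ be the disjoint union of $P/W$ and the set of pairs $(\La,\la)$ with $0\neq\La\in P^+$, $\la\in P/W$ and $\lv\la>0$. For $\sigma=\la$, put $H_\sigma=H(\la)$ and $B_\sigma=B(\la)$. For $\sigma=(\La,\la)$, put
\[
H_\sigma=H(-\La)\ot H(\la),\qquad B_\sigma=B(-\La)\ot B(\la).
\]

\begin{prop}\label{prop:irr}
The representations $H_\sigma$ are irreducible and pairwise inequivalent. The crystals $B_\sigma$ are connected and pairwise non-isomorphic.
\end{prop}

\begin{proof}
Take pairs $\sigma=(\La,\la)$ and $\tau=(\La',\la')$ with $\lv\La=\lv\La'$ and $\deg\la\leq\deg\la'$. By Lemma \ref{lem:star}, $B(\La)\ot B(-\La')$ is a union of crystals $B(\varpi_\mu)$, in which $B(0)$ occurs $\delta_{\La\La'}$ times. By Proposition \ref{prop:NS}, every component $B(\nu)$ of $B(\varpi_\mu)\ot B(\la')$ has $\deg\nu=|\mu|+\deg\la'$. Hence $B(\la)$ occurs exactly $\delta_{\sigma\tau}$ times in $B(\La)\ot B_\tau$. In particular, $B_\sigma\cong B_\tau$ forces $\sigma=\tau$. By Lemma \ref{lem:dual} and Theorem \ref{thm:fusion},
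\[
\dim\Hom(H_\sigma,H_\tau)\leq\dim\Hom(H(\la),H(\La)\ot H_\tau)=\delta_{\sigma\tau}.
\]
This proves irreducibility, and it distinguishes pairs with $\lv\La=\lv\La'$.

The remaining cases are distinguished by their sets of weights. Let $t$ be the largest number such that, for every $m$, some weight has at least $m$ coordinates of absolute value at least $t$. For $\sigma=\la$, we have $t=|\lv\la|$ by \eqref{eq:convex}. For $\sigma=(\La,\la)$, we have $t=\lv\La+\lv\la$. The upper bound again follows from \eqref{eq:convex}, and the lower bound from changing the signs of many coordinates of $-\La$. The level of the weights is $\lv\la-\lv\La$ in this case. Thus $t$ and the level determine which kind of label $\sigma$ is and, for a pair, the value of $\lv\La$.

It remains to show that $B(-\La)\ot B(\la)$ is connected. The subset $b_{-\La}\ot B(\la)$ is connected, since the $\tf_i$ act on its second factor. In a given component, choose $b_1\ot b_2$ with the height of $\wt b_1+\La$ minimal. Then $\varphi_i(b_1)\leq\varepsilon_i(b)$ for all $i$ and every $b$ obtained from $b_2$ by lowering operators.

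Fix $i$. For large $N$, lower $b_2$ to the lowest element of $B_N(\la)$. All coordinates of its weight are at least $-\lv\la$, with equality beyond position $N$. Now lower along the nodes $1,\dots,N+i+1$ until the first $N+i+2$ coordinates are weakly increasing. We reach an extremal element $b$ whose first $i+2$ coordinates equal $-\lv\la$. So $\pa{\wt b}\geq0$ and $\varepsilon_i(b)=0$. Therefore $\varphi_i(b_1)=0$ for all $i$, which means $b_1=b_{-\La}$.
\end{proof}

\begin{prop}\label{prop:straight}
For $\la_1,\dots,\la_r\in P$, there are $a_\sigma\in\mathbb Z_+\cup\{\infty\}$ with
\[
H(\la_1)\ot\cdots\ot H(\la_r)\cong\bigoplus_{\sigma\in\Sigma}H_\sigma^{\oplus a_\sigma},\qquad
B(\la_1)\ot\cdots\ot B(\la_r)\cong\bigsqcup_{\sigma\in\Sigma}B_\sigma^{\sqcup a_\sigma}.
\]
\end{prop}

\begin{proof}
If $r\geq3$, Theorem \ref{thm:fusion} applies to $(\la_1,\la_2)$ or to $(\la_2,\la_3)$, and reduces $r$. So we may assume $r=2$ and $\lv\la_1<0<\lv\la_2$. Write $H(\la_1)\cong H(-\La)\ot H(\varpi_\mu)$, and likewise for the crystal. Then apply Theorem \ref{thm:fusion} to $(\varpi_\mu,\la_2)$.
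\end{proof}

\subsection{Boundedness}

\begin{prop}\label{prop:bounded}
Every admissible representation is a direct sum of bounded ones.
\end{prop}

\begin{proof}
Let $z_{N,w}\in\mathcal M_N$ be the central projection onto the constituents of width at most $w$. For fixed $N$, these increase strongly to $1$ as $w\to\infty$. For fixed $w$, they decrease with $N$ to the projection $z_w$ onto a subrepresentation of width at most $w$. We must show that $z_w\to1$.

Put $\delta=(1-q^2)/C_1$, and choose $t>0$ with $q^{2t}\leq\delta/2$. It suffices to prove
\begin{equation}\label{eq:tight}
\|(1-z_{N,w+t})v\|^2\leq\frac2\delta\,\|(1-z_{n+1,w})v\|^2
\end{equation}
for all $N>n$ and all $K_{n,N}$-invariant weight vectors $v$. Both sides are additive over a decomposition into irreducible $U_N$-modules. So we may assume that $v$ is a unit vector in $L(\nu)$ with $\wid\nu>w+t$.

Let $(x_a)_{|a|\leq N}$ be the orthonormal basis of $V_N(\varpi_1)$ with $\wt x_{\pm j}=\pm\epsilon_j$. The vector $x_0$, of weight zero, is present only in type $\mathfrak b$. The highest weight is $-\epsilon_N$. Let $\Pi$ be the projection of $L(\nu)\ot V_N(\varpi_1)$ onto its Cartan component, and put $g(a)=\|\Pi(v\ot x_a)\|^2$. By \eqref{eq:trace}, a weighted average of the $g(a)$ equals
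\[
\frac{D(\nu-\epsilon_N)}{D(\nu)D(-\epsilon_N)}\geq\frac1{C_1}.
\]
The map $x\mapsto v\ot x$ intertwines $K_{n,N}$. By Schur's lemma, $g$ is constant on $n\leq a\leq N$ and on $-N\leq a\leq-n$. Hence $g(a)\geq1/C_1$ for some $a$ with $|a|\leq n$.

Write $\check R(v\ot x_a)=\sum_bx_b\ot y_b$. By \eqref{eq:Rnorm},
\begin{equation}\label{eq:lower}
\sum_b\|y_b\|^2\geq q^{-2\wid\nu}/C_1 .
\end{equation}
By \eqref{eq:R}, we have $y_b=0$ for $b<-n$. The vector $\check R(v\ot x_a)$ is killed by $e_b$ and $f_b$ for $n<b<N$. So \eqref{eq:coev} for the single node $b$ gives $\|y_{b+1}\|=q\|y_b\|$ in this range.

Moreover, \eqref{eq:R} shows that $\sum_{|b|\leq n+1}x_b\ot y_b$ is the image of $v\ot x_a$ under the braiding of $U_{n+1}$. That braiding has norm $q^{-\wid\kappa}$ on $L(\kappa)\ot V_{n+1}(\varpi_1)$, because $c$ is largest on the Cartan component. Let $v=\sum_\kappa v_\kappa$ be the $U_{n+1}$-isotypic decomposition. Then
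\[
(1-q^2)\sum_b\|y_b\|^2\leq\sum_{|b|\leq n+1}\|y_b\|^2\leq\sum_\kappa q^{-2\wid\kappa}\|v_\kappa\|^2 .
\]
Combining this with \eqref{eq:lower} and using $\wid\kappa\leq\wid\nu$, we obtain
\[
\delta\leq\sum_\kappa q^{2(\wid\nu-\wid\kappa)}\|v_\kappa\|^2\leq q^{2t}+\|(1-z_{n+1,w})v\|^2 .
\]
This proves \eqref{eq:tight}.
\end{proof}

\subsection{Completeness of the list}
Let $\mathcal F_N$ be the direct sum of the trivial $U_N$-module and the spin modules in types $\mathfrak b,\mathfrak d$. In type $\mathfrak c$, let it be the direct sum of the trivial module and all fundamental modules. The restriction of $\mathcal F_{N+1}$ to $U_N$ has the same constituents as $\mathcal F_N$.

If $w$ is a positive integer and $\wid\nu\leq w$, then $L(\nu)$ occurs in $\mathcal F_N^{\ot 2w}$. This follows by taking Cartan products, since in types $\mathfrak b,\mathfrak d$ every non-spin fundamental module occurs in a product of two spin modules. Call a representation or a crystal \emph{small} if, for every $N$, all its constituents for $\g_N$ occur in $\mathcal F_N$.

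\begin{lem}\label{lem:small}
A small admissible representation is of extremal type. A small connected admissible crystal is isomorphic to some $B(\la)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ext}\,(1), it suffices to bound $s$ on the subrepresentation generated by a $K_n$-invariant weight vector $v$. In types $\mathfrak b,\mathfrak d$, all weights have $s=0$. In type $\mathfrak c$, all coordinates lie in $\{0,\pm1\}$, so $s\leq0$ at nonzero level.

Consider type $\mathfrak c$ at level zero. The $p$-th fundamental module has the character of $\bigwedge^p\mathbb C^{2N}$ minus that of $\bigwedge^{p-2}\mathbb C^{2N}$. Its $\mathfrak{gl}_N$-constituents therefore have highest weights $(1^a,0,\dots,0,(-1)^b)$ with $a+b=p$. By the interlacing rule, such a constituent contains a $\mathfrak{gl}_{N-n+1}$-invariant vector only if $a,b<n$. Hence every constituent of $U_Nv$ has $p<2n$, and $s<2n$ on its weights.

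A crystal of finite rank has the same branching multiplicities as its module, so the argument also applies to crystals.
\end{proof}

\begin{prop}\label{prop:complete}
Every admissible representation $X$ is a direct sum of representations $H_\sigma$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:bounded}, we may assume that $X$ has width at most a positive integer $w$. It suffices to treat the subrepresentation generated by a unit vector $v\in X^{K_n}$. Put $r=2w$.

Let $A_N$ be the image of $U_N$ in $\operatorname{End}\mathcal F_N$. These finite-dimensional $C^*$-algebras form an increasing sequence, and we let $A$ be their $C^*$-inductive limit. The iterated coproduct gives a $*$-homomorphism $\Delta_r:U\to A^{\ot r}$.

All constituents of $U_Nv$ occur in $\mathcal F_N^{\ot r}$. Hence there is a state $\psi_N$ on $A_N^{\ot r}$ with
\[
\psi_N(\Delta_r(x))=\langle v,xv\rangle\qquad(x\in U_N).
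\]
Extend each $\psi_N$ to a state on $A^{\ot r}$, and take a weak-$*$ cluster point $\psi$. Then $\psi(\Delta_r(x))=\langle v,xv\rangle$ for all $x\in U$.

Let $Y$ be the GNS representation of $\psi$, with cyclic vector $\eta$. It carries $r$ commuting small representations $\pi_1,\dots,\pi_r$ of $U$. Under their product $\pi_1\cdots\pi_r$, the vector $\eta$ generates a copy of the representation generated by $v$. In particular, $\eta$ is $K_n$-invariant.

Applying Lemma \ref{lem:inv}\,(2) repeatedly, we see that $\eta$ lies in the admissible part of each $\pi_j$. This part is stable under $A^{\ot r}$, so it is all of $Y$. By Lemma \ref{lem:small}, each $\pi_j$ is of extremal type. Decomposing $Y$ successively under $\pi_1,\dots,\pi_r$ and using Schur's lemma, we find that $\pi_1\cdots\pi_r$ is a direct sum of representations $H(\la_1)\ot\cdots\ot H(\la_r)$. By Proposition \ref{prop:straight}, it is a direct sum of the irreducible representations $H_\sigma$, and so is each of its subrepresentations.
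\end{proof}

\begin{prop}\label{prop:crystal}
Every connected admissible crystal is isomorphic to some $B_\sigma$.
\end{prop}

\begin{proof}
Let $b$ be an element killed by $\te_i,\tf_i$ for $i\geq n$. Put $\La=\sum_i\varphi_i(b)\La_i$ and $\La'=\sum_i\varepsilon_i(b)\La_i$. Then $b_{\La'}\ot b$ is highest of weight $\La$. So the module corresponding to the $\g_N$-component of $b$ occurs in $V_N(\La)\ot V_N(-\La')$, and its width is bounded independently of $N$. Hence, for a fixed $r$, the element $b$ is $\g_N$-crystal equivalent to some $b_1^N\ot\cdots\ot b_r^N$ with each $b_j^N$ in the crystal of $\mathcal F_N$.

The initial segments of this tensor product are $K_{n,N}$-highest, and their coordinates are bounded by $r$ in absolute value. The tensor product rule gives
\[
\sum_{n\leq i<N}\varepsilon_i(b_j^N)\leq\sum_{n\leq i<N}\pa{\wt(b_1^N\ot\cdots\ot b_{j-1}^N)}\leq2r .
\]
Final segments give the same bound for the $\varphi_i$.

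For each $m$, the elements $b_j^N$ fall into finitely many $\g_m$-crystal equivalence classes. Pass to a subsequence along which all these classes stabilize. The stable $\g_m$-components of $b_j^N$ then form an increasing union, which is a small connected crystal with a distinguished element $b_j$. The bounds above show that $b_j$ is killed by almost all $\te_i,\tf_i$. Since $\varepsilon_i$ and $\varphi_i$ are constant on $\g_m$-components for $i>m$, this crystal is admissible. By Lemma \ref{lem:small}, it is some $B(\la_j)$.

Now $b$ is $\g_m$-crystal equivalent to $b_1\ot\cdots\ot b_r$ for all $m$. So the given crystal is a component of $B(\la_1)\ot\cdots\ot B(\la_r)$, and Propositions \ref{prop:irr} and \ref{prop:straight} apply.
\end{proof}

\section{The Grothendieck ring}\label{sec:ring}

Propositions \ref{prop:irr}, \ref{prop:straight}, \ref{prop:complete} and \ref{prop:crystal} together give the main theorem.

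\begin{thm}\label{thm:main}
Let $\g_\infty$ be $\mathfrak b_\infty$, $\mathfrak c_\infty$ or $\mathfrak d_\infty$, and let $0<q<1$.
\begin{enumerate}
\item Every admissible unitary representation of $U_q(\g_\infty)$ is a Hilbert direct sum of irreducible ones. Each irreducible one is equivalent to $H_\sigma$ for exactly one $\sigma\in\Sigma$, and every $H_\sigma$ is irreducible.
\item Each connected admissible $\g_\infty$-crystal is isomorphic to $B_\sigma$ for exactly one $\sigma\in\Sigma$, and every $B_\sigma$ is connected.
\item For $\sigma,\tau,\upsilon\in\Sigma$, the multiplicity of $H_\upsilon$ in $H_\sigma\ot H_\tau$ equals the number of components of $B_\sigma\ot B_\tau$ isomorphic to $B_\upsilon$. In particular, it does not depend on $q$.
\end{enumerate}
\end{thm}

The ring $\mathcal K$ of \cite[Section 6]{Heo} is formed from the isomorphism classes in a monoidal category $\mathcal C$ of admissible crystals. The theorem therefore has the following consequence.

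\begin{cor}
The assignment $\bigsqcup_jB_{\sigma_j}\mapsto\bigoplus_jH_{\sigma_j}$ is a bijection from isomorphism classes of admissible crystals to equivalence classes of admissible representations. It preserves direct sums and tensor products. The representations corresponding to $\mathcal C$ form a semisimple monoidal category with Grothendieck ring $\mathcal K$.
\end{cor}

\begin{ex}
In type $\mathfrak c_\infty$, the representations $H(\varpi_1)\ot H(\La_0)$ and $H(-\La_0)\ot H(\La_0)$ are irreducible. In the opposite order,
\begin{align*}
H(\La_0)\ot H(\varpi_1)&\cong\big(H(\varpi_1)\ot H(\La_0)\big)\oplus H(\La_1),\\
H(\La_0)\ot H(-\La_0)&\cong\bigoplus_{p\geq0}H(\varpi_{(2^p)}).
\end{align*}
The first line realizes the relation ${\tt h}_0{\tt z}_1={\tt z}_1{\tt h}_0+{\tt h}_1$ of \cite{Heo}. The second follows from the proof of Lemma \ref{lem:star} and the decomposition $V_N(\La_0)\ot V_N(-\La_0)\cong\bigoplus_{p\leq N}V_N(\varpi_{(2^p)})$.
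\end{ex}

\begin{thebibliography}{99}

\bibitem{CG} C. Cuenca and V. Gorin, \emph{$q$-deformed character theory for infinite-dimensional symplectic and orthogonal groups}, arXiv:1812.06523.

\bibitem{DFJMN} B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki, \emph{Diagonalization of the XXZ Hamiltonian by vertex operators}, Comm. Math. Phys. \textbf{151} (1993).

\bibitem{Go} V. Gorin, \emph{The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices}, Adv. Math. \textbf{229} (2012).

\bibitem{Heo} T. Heo, \emph{Extremal weight crystals over affine Lie algebras of infinite rank}, arXiv preprint (2023).

\bibitem{Kas94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{Kas02} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

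\bibitem{K09} J.-H. Kwon, \emph{Differential operators and crystals of extremal weight modules}, Adv. Math. \textbf{222} (2009).

\bibitem{K11} J.-H. Kwon, \emph{Crystal duality and Littlewood--Richardson rule of extremal weight crystals}, J. Algebra \textbf{336} (2011).

\bibitem{K11b} J.-H. Kwon, \emph{Crystal bases of modified quantized enveloping algebras and a double RSK correspondence}, J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem{KL} J.-H. Kwon and S.-H. Lee, \emph{Infinite-level Fock spaces, crystal bases, and tensor product of extremal weight modules of type $A_{+\infty}$}, arXiv:2501.07941.

\bibitem{Le} C. Lecouvey, \emph{Crystal bases and combinatorics of infinite rank quantum groups}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem{NS} S. Naito and D. Sagaki, \emph{Tensor product multiplicities for crystal bases of extremal weight modules over quantum infinite rank affine algebras of types $B_\infty$, $C_\infty$, and $D_\infty$}, Trans. Amer. Math. Soc. \textbf{364} (2012), arXiv:1003.2485.

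\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math. \textbf{417} (2006).

\bibitem{Ol} G. Olshanski, \emph{Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R. Howe}, in: Representation of Lie groups and related topics, Adv. Stud. Contemp. Math. 7, 1990, 269--463.

\bibitem{Sa1} R. Sato, \emph{Inductive limits of compact quantum groups and their unitary representations}, Lett. Math. Phys. \textbf{111} (2021), 122.

\bibitem{Sa2} R. Sato, \emph{Characters of infinite-dimensional quantum classical groups: BCD cases}, arXiv:2106.12771.

\bibitem{St} J. R. Stembridge, \emph{Multiplicity-free products and restrictions of Weyl characters}, Represent. Theory \textbf{7} (2003), 404--439.

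\end{thebibliography}

\end{document}
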